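# GENERIC-CASE COMPLEXITY, FINITE QUOTIENTS AND THE CONJUGACY PROBLEM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapovich, Myasnikov, Schupp and Shpilrain bounded the generic-case complexity of a decision problem in a group by its worst-case complexity in a quotient. We show that the worst case is irrelevant when the quotient is finitely presented and has enough finite quotients. The word, membership and conjugacy problems are then generically solvable in time $O(n\,\omega(n))$, for a computable $\omega$ tending to infinity as slowly as we like. We also settle the strongly generic conjugacy theorem which those authors conjectured for non-amenable quotients. It is true for linear quotients over any field, and false in general, even for finitely presented groups.

## Contents

1. Motivation
2. Generic-case complexity
3. Main results
4. Random walks on finite and linear groups
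5. The word and membership problems
6. The conjugacy problem
7. A self-similar group
8. The counterexample
9. Some general observations

## 1. Motivation

The classical decision problems of group theory can be very hard even in well-behaved groups. Every finitely presented residually finite group has solvable word problem, but no recursive function bounds its complexity throughout this class [KMS]. The same class contains groups with unsolvable conjugacy problem [Mi].

Hard inputs tend to be rare, however. Kapovich, Myasnikov, Schupp and Shpilrain [KMSS] introduced generic-case complexity to express this. Their Theorem A concerns a group $G$ in which a subgroup of finite index maps onto an infinite group $\overline G$. If the word problem of $\overline G$ lies in a class $\mathcal C$, then that of $G$ is generically in $\mathcal C$. If $\overline G$ is non-amenable, it is *strongly* generically in $\mathcal C$, meaning that the exceptional inputs are exponentially rare. Their Theorem B does the same for membership. Their Theorem C solves the conjugacy problem generically in linear time when $G$ has infinite abelianization.

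These theorems leave two gaps. First, the generic algorithm is only as good as a worst-case algorithm for $\overline G$, which may be slow or may not exist. Second, the conjugacy theorem allows only abelian quotients and has no strong form. In [KMSS, Section 4] the authors state their belief that a strong form holds for non-amenable quotients. They do not write it out, but the analogue of their first two theorems is the following.

**Conjecture 1.1.** *If a finitely generated group $G$ has a non-amenable quotient with conjugacy problem in $\mathcal C$, then the conjugacy problem for $G$ is strongly generically in $\mathcal C$.*

Later work on the first gap has treated particular families. Olshanskii and Shpilrain [OS] obtained linear average-case bounds for several classes of groups. Bassino, Nicaud and Weil [BNW] did so for integer matrix groups, by reducing modulo an integer which grows with the input. In the other direction, Myasnikov and Osin [MO] constructed recursively presented groups with infinite pro-$p$ completion whose equality problem is solvable only on negligible sets.

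Progress on the second gap has come from splittings. Borovik, Myasnikov and Remeslennikov [BMR] gave a strongly generic polynomial-time algorithm for Miller's groups. Diekert, Myasnikov and Weiß [DMW] treated graphs of free abelian groups and groups with more than one end.

We address the first gap by replacing the single infinite quotient with a slowly growing sequence of finite ones. This combines the McKinsey–Mal'cev enumeration of finite quotients with a growing test like that of [BNW]. For the second gap, the positive result rests on an anti-concentration theorem of Becker and Breuillard [BB]. The negative result comes from a non-amenable group with a very large conjugacy class.

## 2. Generic-case complexity

**Convention 2.1.** Algorithms are deterministic multi-tape Turing machines. A complexity class is a time class or a space class whose bounds are closed under $f(n)\mapsto Cf(Cn+C)+C$, as in [KMSS]. Time bounds are at least linear and space bounds at least logarithmic. For a finite generating set $A$, we write $\Sigma=A\cup A^{-1}$ for the formal alphabet and $d=|\Sigma|\ge2$.

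An input is a word over $\Sigma$, or a pair of words in the case of conjugacy. The length of a pair is the sum of the two lengths. For a set $S$ of inputs, $\rho_n(S)$ is the proportion of the inputs of length at most $n$ that lie in $S$.

**Definition 2.2** ([KMSS]). A set $S$ is *negligible* if $\rho_n(S)\to0$, and *strongly negligible* if the convergence is exponentially fast. A partial algorithm is *correct* if it never gives a wrong answer. A problem for $G$ is *(strongly) generically in $\mathcal C$* if, for **every** finite generating set, some correct partial algorithm answers within the bounds of $\mathcal C$ outside a (strongly) negligible set.

**Definition 2.3.** A problem is *generically almost linear* if it is generically in time $O(n\,\omega(n))$ for every computable, non-decreasing, unbounded function $\omega\ge1$.

For example, $\omega$ may be the inverse Ackermann function.

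**Lemma 2.4.** *Given an equivalence relation on $\Sigma^*$, let $p(\ell)$ be the largest proportion of the words of length $\ell$ that lie in one class. Let $S$ be either a single class or the set of all equivalent pairs. Then $\limsup\rho_n(S)\le\limsup p(\ell)$. If $p(\ell)$ decays exponentially, then $S$ is strongly negligible.*

*Proof.* Inputs of length less than $n/2$ form an exponentially small proportion of those of length at most $n$. Any other input has an entry of length $\ell\ge n/4$. Fix that length, and fix the other entry if there is one. The proportion of the remaining choices lying in $S$ is at most $p(\ell)$. □

## 3. Main results

For a finite group $Q$, let $z(Q)$ be the least order of the centralizer of an element.

**Theorem A.** *Let $G$ be finitely generated, let $G_1\le G$ have finite index, and let $\phi:G_1\to\overline G$ be an epimorphism onto a finitely presented group.*

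1. *If $\overline G$ has subgroups of arbitrarily large finite index, then the word problem for $G$ is generically almost linear.*
2. *Let $H\le G$ be finitely generated. If $\phi(H\cap G_1)$ lies in subgroups of arbitrarily large finite index in $\overline G$, then the membership problem for $H$ in $G$ is generically almost linear.*
3. *The conjugacy problem for $G$ is generically almost linear if either*
   - *(a) $G_1=G$ and $z$ is unbounded on the finite quotients of $\overline G$, or*
   - *(b) the index of the solvable radical is unbounded on the finite quotients of $\overline G$.*

Nothing is assumed about the solvability of any of these problems in $\overline G$.

**Corollary 3.1.** *Let $G$ be finitely presented and residually finite. Then its word problem is generically almost linear. So is its conjugacy problem if $G$ is torsion-free, and so is every membership problem for a finitely generated subgroup if $G$ is subgroup separable.*

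*Proof.* Finite groups and subgroups of finite index are handled by finite automata. Otherwise apply Theorem A with $\overline G=G$, using Lemma 4.2(2) for conjugacy. □

**Example 3.2.** Theorem A(1) applies to every finitely presented Golod–Shafarevich group. It also applies to the recently announced infinite finitely presented residually finite 2-group [OA]. That group is periodic, so none of its finite index subgroups has an infinite linear or hyperbolic quotient.

**Theorem B.** *Suppose that a finite index subgroup of the finitely generated group $G$ maps onto a non-amenable linear group $\overline G$, over any field.*

1. *The conjugacy problem for $G$ is strongly generically in time $O(n\log^3n)$. In characteristic zero, $O(n\log^2n)$ suffices.*
2. *If the conjugacy problem for $\overline G$ is in $\mathcal C$, then that for $G$ is strongly generically in $\mathcal C$.*

Part 2 is Conjecture 1.1 for linear quotients, with passage to finite index allowed. Part 1 applies even when $\overline G$ has unsolvable conjugacy problem.

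**Corollary 3.3.** *If a finite index subgroup of $G$ maps onto a free group of rank two, then the conjugacy problem for $G$ is strongly generically in linear time.*

*Proof.* The free group is linear and non-amenable. Its conjugacy problem is solved in linear time by cyclic reduction and string matching [GS]. □

**Example 3.4.** Corollary 3.3 covers Miller's groups, braid groups on at least three strands, and groups with at least two more generators than relators, for all finite generating sets. Theorem B(1) covers $SL_m(\mathbb Z)$, $Aut(F_m)$ and $Out(F_m)$ for $m\ge2$.

The general conjecture fails, and by a wide margin.

**Theorem C.** *There is a finitely presented group $G$ with a quotient $\overline G$ such that:*

1. *$\overline G$ contains a free group of rank two and has solvable conjugacy problem.*
2. *For every finite generating set of $G$ and every correct partial algorithm for its conjugacy problem, the set $N$ of unanswered pairs satisfies $\limsup n\,\rho_n(N)>0$.*

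Thus $G$ has no strongly generic conjugacy algorithm of any complexity.

## 4. Random walks on finite and linear groups

**Lemma 4.1.** *Let $\psi:G\to Q$ be an epimorphism onto a finite group, and let $Y\subseteq Q$. The proportion of words $w$ of length $\ell$ with $\psi(w)\in Y$ has upper limit at most $2|Y|/|Q|$.*

*Proof.* The simple random walk on $Q$ is irreducible, has uniform stationary distribution, and has period at most two. □

**Lemma 4.2.**

1. (Hartley [Ha]) *There is a function $f$ such that every finite group $Q$ has a solvable normal subgroup of index at most $f(z(Q))$.*
2. *If $\Gamma\ne1$ is torsion-free and residually finite, then $z$ is unbounded on its finite quotients.*

*Proof of (2).* For a surjection $Q\to Q_0$ taking $q$ to $q_0$, the class of $q$ lies in the preimage of the class of $q_0$. Hence $|C_Q(q)|\ge|C_{Q_0}(q_0)|$, with equality exactly when the class is the whole preimage.

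Suppose $z(Q)\le m$ for all finite quotients $Q$. The elements with centralizer of order at most $m$ then form an inverse system of non-empty finite sets. Choose a compatible family $(g_Q)$, and choose $Q_0$ maximizing $|C_Q(g_Q)|$.

Let $\gamma\in\Gamma$ map to $g_{Q_0}$. In every finite quotient $Q$ lying over $Q_0$, the image of $\gamma$ is conjugate to $g_Q$, so its centralizer has order at most $m$. Residual finiteness gives $\gamma^{m!}=1$, so $\gamma=1$. Thus $|Q|\le m$ for all these $Q$. This makes $\Gamma$ finite, a contradiction. □

For linear groups we use the following result.

**Theorem 4.3** (Becker–Breuillard [BB, Theorem 1.3]). *Let $\mathbf L\le GL_D$ be a connected semisimple group over a local field. Let $Y_1,\dots,Y_N$ be independent random rational points of $\mathbf L$. Suppose each $Y_j$ lies in any given coset of a proper algebraic subgroup with probability at most $1-\beta$. Then for every proper closed subvariety $V$,*
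$$\mathbb P(Y_1\cdots Y_N\in V)\le(1+\dim V)^{1/2}\deg(V)\,e^{-c\beta N},$$
*where $c>0$ depends only on $D$.*

The next consequence is a random-walk counterpart of the counting of characteristic polynomials in [BCLM].

**Proposition 4.4.** *Let $k$ be a global field, and let $\eta:G\to GL_D(k)$ have image which is not virtually solvable. There are $C>0$ and $\sigma<1$ such that, for every polynomial $P$, the proportion of words of length $\ell$ whose image has characteristic polynomial $P$ is at most $C\sigma^\ell$.*

*Proof. Step 1: reduction to a semisimple group.* Replace $\eta$ by its semisimplification over $\bar k$. The characteristic polynomials are unchanged, and the image is still not virtually solvable. Its Zariski closure $\mathbf G$ has reductive identity component, whose derived group $\mathbf S$ is non-trivial.

Let $\alpha$ be the conjugation action of $\mathbf G$ on $\mathrm{Lie}(\mathbf S)\subseteq M_D(\bar k)$. The eigenvalues of $\alpha(g)$ are quotients of eigenvalues of $g$. So the characteristic polynomial of $g$ leaves boundedly many possibilities for that of $\alpha(g)$, and it suffices to treat $\alpha\eta$. The identity component of $\alpha(\mathbf G)$ is the semisimple group $\mathbf L=\alpha(\mathbf S)$.

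*Step 2: the characteristic polynomial is non-constant on each coset of $\mathbf L$.* Such a coset contains some $\alpha(g)$ for which $g$ normalizes a Borel subgroup of $\mathbf S$ and a maximal torus in it. Then $g$ centralizes the cocharacter $\lambda$ given by the sum of the positive coroots. The weight $2$ of $\lambda$ occurs in $\mathrm{Lie}(\mathbf S)$. Hence $\alpha(g\lambda(\zeta))$ has an eigenvalue $c\zeta^2$, with $c\neq0$ independent of $\zeta$. This proves the claim.

Consequently, for fixed $h\in\alpha(\mathbf G)$, the elements $x\in\mathbf L$ such that $xh$ has characteristic polynomial $P$ lie in a proper subvariety. By Bézout's theorem its degree is bounded independently of $P$.

*Step 3: independent increments.* All our data are defined over a finite extension of $k$, which we embed in a local field. Put $\Gamma=\alpha\eta(G)$ and $\Gamma_0=\Gamma\cap\mathbf L$, and choose coset representatives $h_1=1,\dots,h_m$ for $\Gamma_0$ in $\Gamma$. The elements of $\Gamma_0$ represented by words of even length form a subgroup $\Gamma_1$. It has finite index in $\Gamma$, so it is finitely generated and Zariski dense in $\mathbf L$.

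Fix even words $\gamma$ generating $\Gamma_1$. For each pair $i,i'$ for which it is possible, fix an even word $v_{ii'}$ with $h_iv_{ii'}h_{i'}^{-1}\in\Gamma_0$. Take an even $L$ exceeding the lengths of all the words $\gamma v_{ii'}$.

Cut a random word of length $\ell$ into blocks $v_1,\dots,v_N$ of length $L$ and a shorter remainder. Condition on the remainder and on the cosets $\Gamma_0h_{i_j}$ of the prefixes $v_1\cdots v_j$, where $i_0=1$. The elements
$$Y_j=h_{i_{j-1}}v_jh_{i_j}^{-1}\in\mathbf L$$
are then independent.

Write $i=i_{j-1}$ and $i'=i_j$. Padding words with subwords $aa^{-1}$ shows that the support of $Y_j$ contains $y=h_iv_{ii'}h_{i'}^{-1}$ and all the elements $(h_i\gamma h_i^{-1})y$. By density, it lies in no coset of a proper algebraic subgroup. Every atom has probability at least $d^{-L}$, so Theorem 4.3 applies with $\beta=d^{-L}$.

The whole word represents $Y_1\cdots Y_Nh$, where $h$ is determined by the conditioning and belongs to a fixed finite set. Step 2 now gives the result. □

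## 5. The word and membership problems

Let $\psi:G\to Q$ be an epimorphism onto a finite group. We say that $\psi$ *rejects* a word $w$ for the membership problem if $\psi(w)\notin\psi(H)$. It *rejects* a pair for the conjugacy problem if the two images are not conjugate. A rejected input always has the answer "no".

**Lemma 5.1.** *Let $\psi_j:G\to Q_j$ be a computable sequence of epimorphisms onto finite groups. Let $R_j$ be the set of inputs not rejected by $\psi_j$. If $\inf_j\limsup_n\rho_n(R_j)=0$, then the problem is generically almost linear.*

*Proof.* Fix $\omega$. On an input of length $n$, run for $n$ steps a machine printing $\omega(0),\omega(1),\dots$ in unary. Let $b$ be the last completed value, or $0$ if there is none. Then $b\le\omega(n)$, and $b\to\infty$ with $n$. Put $m=\lfloor b^{1/3}\rfloor$.

Next run for $m$ steps a machine printing one record for each $j$ in turn. The record contains the multiplication table of $Q_j$, the images of the letters, and either $\psi_j(H)$ or the conjugacy relation of $Q_j$. At most $m$ records are completed, each of length at most $m$.

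For each completed record, evaluate the input in $Q_j$ letter by letter, at a cost of $O(m^2)$ per letter. Answer "no" if some record rejects it, and otherwise give no answer. The total time is $O(n+nm^3)=O(n\,\omega(n))$.

Each record is used on all sufficiently long inputs. So the upper density of the unanswered inputs is at most $\limsup_n\rho_n(R_j)$ for every $j$, and is therefore zero. □

**Convention 5.2.** In the setting of Theorem A, list the transitive actions of $\overline G$ on finite pointed sets. This is effective because only finitely many relators need checking. Let $\overline L_j$ be the point stabilizers, and put $L_j=\phi^{-1}(\overline L_j)$. Let $\psi_j:G\to Q_j$ be the permutation action on the cosets of $L_j$.

This sequence is computable. Indeed, $\psi_j$ is induced from the action of $G_1$, and induction uses only the fixed finite Schreier rewriting table for $G_1$ in $G$.

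*Proof of Theorem A(1) and (2).* Suppose $\phi(H\cap G_1)\le\overline L_j$. Then
$$[Q_j:\psi_j(H)]\ \ge\ \frac{[G:L_j]}{[H:H\cap G_1]}\ \ge\ [\overline G:\overline L_j].$$
These indices are unbounded by hypothesis. Apply Lemmas 4.1 and 2.4 to the partition of words by cosets of $\psi_j(H)$. This gives
$$\limsup_n\rho_n(R_j)\le 2/[Q_j:\psi_j(H)].$$
Lemma 5.1 now proves (2), and (1) is the case $H=1$. □

## 6. The conjugacy problem

*Proof of Theorem A(3).* The largest conjugacy class of $Q_j$ has $|Q_j|/z(Q_j)$ elements. Lemmas 4.1 and 2.4 give $\limsup_n\rho_n(R_j)\le2/z(Q_j)$. By Lemma 5.1, it suffices to show that $z(Q_j)$ is unbounded.

In case (a), every finite quotient of $\overline G$ is one of the $Q_j$. In case (b), every finite quotient of $\overline G$ is a section of some $Q_j$. A solvable normal subgroup of bounded index passes to sections, so Lemma 4.2(1) makes $z(Q_j)$ unbounded. □

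*Proof of Theorem B.* The group $\overline G$ is not virtually solvable. We use the specialization theorem [BG, Section 3]: a finitely generated linear group which is not virtually solvable has a representation, over a global field of the same characteristic, whose image is not virtually solvable. By restriction of scalars we may take this field to be $k=\mathbb Q$ or $k=\mathbb F_p(T)$.

Let $m$ be the index of the given subgroup of $G$. Schreier rewriting gives homomorphisms
$$G\longrightarrow\overline G\wr S_m\longrightarrow GL_D(k).$$
Their composite $\eta$ is the induced representation, and its image is not virtually solvable. By Proposition 4.4 and Lemma 2.4, the pairs $(u,v)$ for which $\eta(u)$ and $\eta(v)$ have the same characteristic polynomial form a strongly negligible set.

For (1), we compute the two characteristic polynomials and answer "no" if they differ. After clearing a common denominator, the letters are matrices over $\mathbb Z$ or $\mathbb F_p[T]$. A product of $j$ letters has entries of size $O(j)$. Multiplication along a balanced binary tree therefore takes time $O(M(n)\log n)$, where $M(n)$ is the cost of one ring multiplication of size $n$. The remaining arithmetic fits within the same bound. For integers $M(n)=O(n\log n)$ by [HH]. For polynomials, Kronecker substitution then gives $M(n)=O(n\log^2n)$.

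For (2), we answer "no" if the images in $\overline G\wr S_m$ are not conjugate. This covers every pair with different characteristic polynomials. Two elements of the wreath product are conjugate exactly when their cycles can be matched so that corresponding cycles have equal lengths and conjugate cycle products. The coordinates are words of length $O(n)$ produced by finite-state transducers. The test thus needs boundedly many conjugacy tests in $\overline G$ on words of length $O(n)$, and lies in $\mathcal C$. □

## 7. A self-similar group

We now construct a group containing a stretched copy of a wreath-like product over itself. The ingredients are classical. They are an undistorted embedding by small cancellation words, in the spirit of [Ol], and Matthews' analysis of conjugacy in wreath products [Ma].

**Convention 7.1.** Let $X=\{x,y,x',y'\}$, $F_1=F(x,y)$ and $F_2=F(x',y')$. Let $E$ be free on $b_1,\dots,b_7$. Define $\theta:E\to F_1$ by
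$$\theta(b_i)=xy^{100i+1}\,xy^{100i+2}\cdots xy^{100i+100},$$
and let $\theta':E\to F_2$ be its primed copy.

Little cancels in a reduced product of these words, so $|\theta(e)|\ge4|e|$. Moreover, the subword $xy^{100i+50}x$ occurs in such a product only in the middle of a factor $\theta(b_i)$. Comparing axes in the Cayley tree shows that $\theta(E)$ is malnormal in $F_1$.

Let $K$ be any group generated by $k_1,\dots,k_7$, some of which may be trivial. In $Q=K*E$ put
$$E_1=E,\qquad E_2=\langle k_1b_1,\dots,k_7b_7\rangle.$$
The retraction $\pi:Q\to E$ killing $K$ maps each $E_i$ isomorphically onto $E$. Define
$$\Phi(K)=F_1*_{E_1}Q*_{E_2}F_2,$$
where $b_i$ is identified with $\theta(b_i)$ and $k_ib_i$ with $\theta'(b_i)$. This group contains $K$ and $F_1$. It is generated by $X$, since
$$k_i=\theta'(b_i)\theta(b_i)^{-1}.\tag{1}$$

**Lemma 7.2.**

1. *Elements of $K$ which are conjugate in $\Phi(K)$ are conjugate in $K$.*
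2. *Let $w$ be a word of length $n$ over $X^{\pm1}$. If $w\in K$, then its length in the $k_i$ is at most $n/4$. If $w$ is conjugate into $K$, then it is conjugate to an element of $K$ of length at most $n/4$.*
3. *One algorithm, independent of $K$, decides whether $w=1$ by asking whether certain words of length at most $n/2$ are trivial in $K$.*
4. *Suppose $K$ has solvable word problem. Then we can decide whether $w$ is conjugate into $K$, and if so find a conjugate as in (2). We can also decide conjugacy of any two words which are not conjugate into $K$.*

*Proof.* Since $E_i$ is malnormal in $F_i$, no non-trivial element fixes two edges at an $F_i$-vertex of the Bass–Serre tree. Hence $Q$ is malnormal in $\Phi(K)$. As $K$ is a free factor of $Q$, this proves (1).

We work with expressions made of $F_1$-blocks, $F_2$-blocks and possibly empty $Q$-blocks. An $F_i$-block is a word in the basis of $F_i$, weighted by its length. A $Q$-block is a product of elements $e\in E_1\cup E_2$, each of weight $|\theta\pi(e)|$. Starting from $w$, apply the following moves and merge adjacent blocks of the same kind.

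- (i) Replace an $F_i$-block representing an element of $E_i$ by that element, regarded as a $Q$-block.
- (ii) If a $Q$-block between two distinct $F_i$-blocks represents an element of $E_i$, replace it by the corresponding reduced word in $F_i$.

Each move reduces the number of $F$-blocks. Neither increases the total weight; for (ii) this is the triangle inequality for $|\theta\pi(\cdot)|$.

Every $Q$-block $q$ which arises therefore involves at most $n/4$ letters $k_i^{\pm1}$. To test whether $q\in E_i$, compare it in $K*E$ with the unique element of $E_i$ having image $\pi(q)$. That element also involves at most $n/4$ such letters. The test thus uses only words of length at most $n/2$ in $K$.

When no move applies, the expression is reduced in the sense of graphs of groups [Se]. It represents an element of $Q$ only if it has no $F$-block. This proves (3) and the first assertion of (2).

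Now apply the moves cyclically. We reach a conjugate of $w$ of one of three types:

- (a) a single $Q$-block;
- (b) an element of $F_i\setminus E_i$;
- (c) a cyclically reduced expression $f_1q_1\cdots f_mq_m$, acting hyperbolically on the tree.

In type (b), we can decide whether the element is conjugate in $F_i$ into $E_i$. If it is, we treat it as an element of $Q$. Its image under $\pi$ is non-trivial, so it is not conjugate into $K$. If it is not, it fixes exactly one vertex, and conjugacy between such elements reduces to conjugacy in $F_i$.

Thus only type (a) can be conjugate into $K$. Cyclic reduction in $K*E$ detects this and gives the second assertion of (2). Two elements of $Q$ not conjugate into $K$ are conjugate in $\Phi(K)$ exactly when they are conjugate in $K*E$. This is decidable using the word problem of $K$.

Finally, let $u=f_1q_1\cdots f_mq_m$ and $v$ have type (c), with $f_1\in F_i$. A conjugator carries one axis to the other. So $u$ and $v$ are conjugate exactly when $eue^{-1}=v'$ for some $e\in E_i$ and some cyclic permutation $v'=f_1'q_1'\cdots$ of $v$ with $f_1'\in F_i$. This equation forces $ef_1E_i=f_1'E_i$. By malnormality, at most one $e\in E_i$ satisfies the latter condition. Membership in a double coset of finitely generated subgroups of a free group is decidable, so we can find $e$ if it exists. We then test it using (3). □

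Next let $H$ be any group generated by $X$. Consider the functions $f:\mathbb Z\to H$ which are trivial for all sufficiently negative arguments and constant for all sufficiently positive ones. Let $W(H)$ be the semidirect product of this group of functions with $\langle s\rangle\cong\mathbb Z$, where $(sfs^{-1})(i)=f(i-1)$.

Let $\delta(h)$ equal $h$ for $i\ge0$ and $1$ for $i<0$. Then
$$\varphi(h)=\delta(h)\,s\,\delta(h)^{-1}s^{-1}$$
equals $h$ at $0$ and $1$ elsewhere. The group $W(H)$ is generated by $s$ and the four elements $\delta(a)$, $a\in X$.

A word of length $\ell$ in these generators represents some $fs^m$, where every value of $f$ is given by a word of length at most $\ell$. The function $f$ is trivial below $-\ell$ and constant from $\ell$ onwards. So triviality of this element depends only on words of length at most $\ell$ in $H$.

**Lemma 7.3.** *Suppose $H$ has solvable word problem. Then conjugacy of words of length at most $\ell$ in $W(H)$ reduces effectively to conjugacy of words of length at most $\ell$ in $H$.*

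*Proof.* Conjugate elements have the same exponent of $s$. Call them $fs^m$ and $f's^m$.

Suppose $m=0$. They are conjugate exactly when, for some $j$, the values $f(i-j)$ and $f'(i)$ are conjugate for all $i$. Unless one function is trivial, $j$ is determined by the least points of the supports. Only finitely many tests are needed.

Otherwise, inverting if necessary, assume $m>0$. Multiplying a conjugator $gs^j$ by a power of $fs^m$, we may assume $0\le j<m$. For each such $j$, replace $f$ by $s^jfs^{-j}$. We must solve
$$g(i)=f'(i)\,g(i-m)\,f(i)^{-1}.$$
This has a unique solution which is trivial for all sufficiently negative $i$.

Choose $L$ so that $f$ and $f'$ are constant from $L$ onwards. There the recursion applies one fixed bijection of $H$. Hence $g$ is eventually constant exactly when it is constant on $[L-m,L]$. The word problem decides this. □

Let $U$ be a group with two generators $z_1,z_2$. We generate $W(H)\times U$ by the seven elements $\delta(a)$ for $a\in X$, $s$, $z_1$ and $z_2$.

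**Proposition 7.4.** *There is a group $H=H_U$ generated by $X$ such that*
$$H=\Phi(K),\qquad K=W(H)\times U,$$
*compatibly with the generating set $X$. Thus $\varphi$ is an injective endomorphism of $H$. Write $\|h\|$ for the least length of a conjugate of $h$. Then:*

1. *$|\varphi(h)|\ge4|h|$ and $\|\varphi(h)\|\ge4\|h\|$.*
2. *If $\varphi(g)$ and $\varphi(h)$ are conjugate in $H$, so are $g$ and $h$.*
3. *If $U=1$, then $H$ has solvable word and conjugacy problems.*

*Proof.* For a normal subgroup $N$ of $F(X)$, let $T(N)$ be the kernel of
$$F(X)\to\Phi\big(W(F(X)/N)\times U\big).$$
By Lemma 7.2(3), whether a word of length $n$ lies in $T(N)$ depends only on which words of length at most $n/2$ lie in $N$.

Inductively, $T^j(1)$ and $T^{j+1}(1)$ agree on words of length less than $2^j$. Their limit is a normal subgroup $N$ with $T(N)=N$. Put $H=F(X)/N$. If $U=1$, the same recursion on length solves the word problem.

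A conjugate of $\varphi(h)$ in $K$ is a function supported on at most one point, where its value is conjugate to $h$. Its values are no longer than its length in $K$. Parts (1) and (2) therefore follow from Lemma 7.2(1) and (2).

Suppose $U=1$, and consider two words of length at most $n$. Lemma 7.2 either decides whether they are conjugate, or reduces the question to words of length at most $n/4$ in $W(H)$. Lemma 7.3 reduces that to conjugacy of words of length at most $n/4$ in $H$. This recursion terminates. □

Let $G_U$ be the ascending HNN extension
$$G_U=\langle H_U,\,t\mid tht^{-1}=\varphi(h),\ h\in H_U\rangle.$$

**Proposition 7.5.**

1. *Elements $g,h\in H_U$ are conjugate in $G_U$ exactly when, for some $i\ge0$, one is conjugate in $H_U$ to the image of the other under $\varphi^i$.*
2. *If $U=1$, then $G_U$ has solvable conjugacy problem.*

*Proof.* Write $H=H_U$. Every element of $G_U$ has the form $t^{-i}ct^j$, with $i,j\ge0$ and $c\in H$. In particular it is effectively conjugate to some $ht^m$, and $m$ is a conjugacy invariant.

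For $m\ge0$, the elements $gt^m$ and $ht^m$ are conjugate exactly when
$$c\,\varphi^j(g)\,\varphi^m(c)^{-1}=\varphi^i(h)\tag{2}$$
for some $i,j\ge0$ and $c\in H$. For $m=0$, Proposition 7.4(2) now gives (1).

Suppose $U=1$ and $m=0$. If $h\ne1$ and $g$ is conjugate in $H$ to $\varphi^i(h)$, then $4^i\le|g|$ by Proposition 7.4(1). So (1) leaves only finitely many conjugacy tests in $H$.

Suppose $m>0$. Since $g^{-1}(gt^m)g=\varphi^m(g)t^m$, we may take $i,j<m$ in (2). That equation gives
$$4|c|\le|\varphi^m(c)|\le|c|+|\varphi^i(h)|+|\varphi^j(g)|.$$
There are finitely many candidates for $c$, and we test them all. The case $m<0$ follows by inversion. □

## 8. The counterexample

The commutator identity used below is the "mitosis" or "binate" trick of Baumslag, Dyer and Heller [BDH] and Berrick [Be]. The counting argument is a quantitative form of the co-amenability of the base of an ascending HNN extension [MP]. The final reduction follows the pattern of [GMO, Theorem 2.3].

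Fix a two-generator finitely presented group $U$ with unsolvable word problem. Let $D_a$ ($a\in X$), $S$, $Z_1$, $Z_2$ be the seven words over $X^{\pm1}$ which represent $\delta(a)$, $s$, $z_1$, $z_2$ by (1). These words do not depend on $U$. Put
$$D_a'=SD_aS^{-1},\qquad A_a=D_a(D_a')^{-1}.$$

Let $G$ have generators $X\cup\{t\}$ and the finitely many relations
$$tat^{-1}=A_a,\qquad[A_a,D_b']=1,\qquad[D_a,Z_j]=1,\qquad R(Z_1,Z_2)=1.$$
Here $a,b\in X$, $j=1,2$, and $R$ runs over the defining relators of $U$.

These relations hold in $G_U$. They also hold in the group $\overline G$ obtained by taking the trivial group in place of $U$ in Section 7. So $G$ maps onto both. The group $\overline G$ contains $F_1$ and has solvable conjugacy problem by Proposition 7.5. This proves Theorem C(1).

Let $B=\langle X\rangle\le G$, so that $tBt^{-1}\le B$. For a word $z$ in $z_1^{\pm1},z_2^{\pm1}$, put $S_z=S\,z(Z_1,Z_2)$.

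**Lemma 8.1.** *Every element of $(tBt^{-1})S_z$ is conjugate to $S_z$ in $G$. Moreover, $S_z$ is conjugate to $S$ if and only if $z=1$ in $U$.*

*Proof.* For a word $w$ over $X^{\pm1}$, obtain $A(w)$, $D(w)$ and $D'(w)$ by substitution. We have $D_a=A_aD_a'$, and the $A_a$ commute with the $D_b'$. Hence
$$D(w)=A(w)D'(w)=twt^{-1}\cdot SD(w)S^{-1}.$$
Since $D(w)$ commutes with $Z_1$ and $Z_2$, it follows that
$$D(w)\,S_z\,D(w)^{-1}=twt^{-1}\,S_z.$$

If $z=1$ in $U$, then $S_z=S$ in $G$. Conversely, suppose $S_z$ and $S$ are conjugate. Their images in $G_U$ are the elements $(s,z)$ and $(s,1)$ of $K=W(H_U)\times U$. By Proposition 7.5(1) and Lemma 7.2(1), one is conjugate in $K$ to the image of the other under some $\varphi^i$.

Elements of $\varphi(H_U)$ have exponent zero in $s$, so $i=0$. Projecting to $U$ gives $z=1$. □

Fix any finite generating set of $G$, with alphabet $\Sigma$ of size $d$.

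**Lemma 8.2.** *Given $z$, one can compute an integer $p_z$ and, for each even $\ell\ge2$, a set $\mathcal W_\ell(z)$ of words of length $\ell+p_z$ over $\Sigma$. All these words are conjugate to $S_z$, and*
$$|\mathcal W_\ell(z)|\ge c_z\,d^\ell\,\ell^{-1/2}$$
*for a constant $c_z>0$.*

*Proof.* Let $\varepsilon:G\to\mathbb Z$ be the exponent sum of $t$. Its kernel is the increasing union of the groups $t^{-r}Bt^r$. Fix $r\ge0$ such that $at^{-\varepsilon(a)}\in t^{-r}Bt^r$ for every letter $a\in\Sigma$.

Let $\mathcal U_\ell$ be the set of words $u=a_1\cdots a_\ell$ whose prefix exponents $e_i=\varepsilon(a_1\cdots a_i)$ are non-negative and satisfy $e_\ell=0$. For such a word,
$$u=\prod_{i=1}^{\ell}t^{e_{i-1}}\big(a_it^{-\varepsilon(a_i)}\big)t^{-e_{i-1}}\in t^{-r}Bt^r.$$

For a uniformly random word of even length $\ell$, symmetry gives
$$\mathbb P(e_\ell=0)=\sum_j\mathbb P(e_{\ell/2}=j)^2.$$
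By Chebyshev's inequality, half the mass of $e_{\ell/2}$ lies on $O(\sqrt\ell)$ values. By Cauchy–Schwarz, the sum is therefore at least $c\,\ell^{-1/2}$. Every word of exponent zero has a cyclic permutation in $\mathcal U_\ell$. Hence $|\mathcal U_\ell|\ge c\,d^\ell\ell^{-3/2}$.

Rewrite $t^{-r-1}S_zt^{r+1}$ letter by letter as a word $P_z$ over $\Sigma$, and put $p_z=|P_z|$. For $u\in\mathcal U_\ell$ we have $t^{r+1}ut^{-r-1}\in tBt^{-1}$. By Lemma 8.1, $uP_z$ is conjugate to $S_z$. Let $\mathcal W_\ell(z)$ consist of all cyclic permutations of these words $uP_z$.

The word $P_z$ has a prefix of negative exponent. Thus the minimum of the exponent along the cyclic word $uP_z$ is attained only inside the displayed copy of $P_z$. Given a word in $\mathcal W_\ell(z)$, this leaves at most $p_z$ positions for that copy, and its position determines $u$. Consequently
$$|\mathcal W_\ell(z)|\ge\ell\,|\mathcal U_\ell|/p_z.\qquad\square$$

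*Proof of Theorem C(2).* Write $1$ for the empty word in $z_1,z_2$. Let $\Pi(z)$ be the union of the sets $\mathcal W_\ell(z)\times\mathcal W_{\ell'}(1)$ over all even $\ell,\ell'\ge2$. It is computably enumerable, uniformly in $z$. By Lemma 8.1, all its pairs are conjugate if $z=1$ in $U$, and none is conjugate otherwise.

Take an even $L\ge4$ and put $n=L+p_z+p_1$. There are $L/2-1$ choices with $\ell+\ell'=L$. They give disjoint sets of pairs of length $n$, each of size at least $c_zc_1d^L/L$. The number of all pairs of length at most $n$ is at most $2(n+1)d^n$. Hence
$$\limsup_n\,n\,\rho_n(\Pi(z))>0\qquad\text{for every }z.$$

Suppose a correct partial algorithm had unanswered set $N$ with $\rho_n(N)=o(1/n)$. Then it would answer on some pair in $\Pi(z)$, for every $z$. Run it in parallel on all the pairs of $\Pi(z)$. The first answer decides whether $z=1$ in $U$. This contradicts the choice of $U$. □

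## 9. Some general observations

Theorem A is optimal up to the factor $\omega(n)$. For a non-trivial group, a Turing machine answering the word problem must read the whole input, since every word has both trivial and non-trivial extensions. On a random access machine, one multiplication table for the image of $G$ in $Q_1\times\dots\times Q_j$ gives linear time. We have not been able to remove $\omega$ for Turing machines.

We also do not know whether torsion-freeness can be dropped from Corollary 3.1. By Theorem A(3b), any exception would have a virtually prosolvable profinite completion.

The group $G$ of Theorem C maps onto $\mathbb Z$, so its conjugacy problem is generically linear by [KMSS, Theorem C]. Its word problem is strongly generically solvable by [KMSS, Theorem A], applied to $\overline G$. The failure is therefore specific to strong genericity for conjugacy. Non-amenability makes each element exponentially rare, but Lemma 8.2 shows that it need not do the same for each conjugacy class. We do not claim that our quotient $\overline G$ is finitely presented, or that its conjugacy algorithm is fast.

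## References

[BDH] G. Baumslag, E. Dyer, A. Heller, *The topology of discrete groups*, J. Pure Appl. Algebra 16 (1980).

[BNW] F. Bassino, C. Nicaud, P. Weil, *The average-case complexity of the word problem for groups of matrices over $\mathbb Z$ is linear*, preprint, 2025.

[BB] O. Becker, E. Breuillard, *Uniform spectral gaps, non-abelian Littlewood–Offord and anti-concentration for random walks*, arXiv:2512.15364.

[Be] A. J. Berrick, *Universal groups, binate groups and acyclicity*, in Group Theory (Singapore, 1987), de Gruyter, 1989.

[BMR] A. Borovik, A. Myasnikov, V. Remeslennikov, *Generic complexity of the conjugacy problem in HNN-extensions and algorithmic stratification of Miller's groups*, Internat. J. Algebra Comput. 17 (2007).

[BCLM] E. Breuillard, Y. de Cornulier, A. Lubotzky, C. Meiri, *On conjugacy growth of linear groups*, arXiv:1106.4773.

[BG] E. Breuillard, T. Gelander, *Uniform independence in linear groups*, Invent. Math. 173 (2008).

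[DMW] V. Diekert, A. Myasnikov, A. Weiß, *Amenability of Schreier graphs and strongly generic algorithms for the conjugacy problem*, arXiv:1501.05579.

[GS] Z. Galil, J. Seiferas, *Time-space-optimal string matching*, J. Comput. System Sci. 26 (1983).

[GMO] R. Gilman, A. Miasnikov, D. Osin, *Exponentially generic subsets of groups*, Illinois J. Math. 54 (2010).

[Ha] B. Hartley, *A general Brauer–Fowler theorem and centralizers in locally finite groups*, Pacific J. Math. 152 (1992).

[HH] D. Harvey, J. van der Hoeven, *Integer multiplication in time $O(n\log n)$*, Ann. of Math. 193 (2021).

[KMSS] I. Kapovich, A. Myasnikov, P. Schupp, V. Shpilrain, *Generic-case complexity, decision problems in group theory and random walks*, arXiv:math/0203239; J. Algebra 264 (2003).

[KMS] O. Kharlampovich, A. Myasnikov, M. Sapir, *Algorithmically complex residually finite groups*, arXiv:1204.6506.

[Ma] J. Matthews, *The conjugacy problem in wreath products and free metabelian groups*, Trans. Amer. Math. Soc. 121 (1966).

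[Mi] C. F. Miller III, *On Group-Theoretic Decision Problems and Their Classification*, Princeton University Press, 1971.

[MP] N. Monod, S. Popa, *On co-amenability for groups and von Neumann algebras*, C. R. Math. Acad. Sci. Soc. R. Can. 25 (2003).

[MO] A. Myasnikov, D. Osin, *Algorithmically finite groups*, arXiv:1012.1653.

[Ol] A. Yu. Olshanskii, *On the distortion of subgroups of finitely presented groups*, Sb. Math. 188 (1997).

[OS] A. Olshanskii, V. Shpilrain, *Linear average-case complexity of algorithmic problems in groups*, arXiv:2205.05232.

[OA] OpenAI, *An infinite finitely presented residually finite 2-group*, preprint, 2026, github.com/openai/math.

[Se] J.-P. Serre, *Trees*, Springer, 1980.
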